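\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\perm}{pm}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sharpP}{\#\mathrm{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Classical cumulants in terms of monotone cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all coefficients of the formula for classical cumulants in terms of monotone cumulants, a problem left open by Arizmendi, Hasebe, Lehner and Vargas. The result is a cancellation-free sum over permutations with weights of hook length type. We also give a version with Tutte polynomials and sharp bounds. Finally we show that computing a single coefficient is $\sharpP$-hard, even for noncrossing pair partitions, and we settle the complexity of all twelve relations between classical, free, Boolean and monotone cumulants.
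\end{abstract}

\maketitle

\section{Introduction}

Classical, free, Boolean and monotone independence each come with their own cumulants \cite{S94,SW97,HS11a,HS11b}. We denote the multivariate versions by $K_n$, $R_n$, $B_n$ and $H_n$. Any one of these families determines the moments, and hence the other three. There are thus twelve formulas expressing one family in terms of another, with coefficients indexed by set partitions\footnote{The terminology is collected in Section~\ref{sec:prelim}.}.

The first of them were found by Lehner \cite{L02} and by Belinschi and Nica \cite{BN08}. Josuat-Verg\`es \cite{JV13} then proved
\begin{equation}\label{eq:free}
K_n=\sum_{\pi\text{ connected}}(-1)^{\abs\pi-1}\,T_{G(\pi)}(1,0)\,R_\pi ,
\end{equation}
where $T_{G(\pi)}$ is the Tutte polynomial of the crossing graph. Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV} brought the number of known formulas to eleven. In particular they showed that
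\begin{equation}\label{eq:bool}
K_n=\sum_{\pi\text{ irreducible}}(-1)^{\abs\pi-1}\,T_{\tilde G(\pi)}(1,0)\,B_\pi
=\sum_{\substack{\sigma\in\SG_n\\ \sigma(1)=1}}(-1)^{d(\sigma)}B_{\runs(\sigma)},
\end{equation}
where $\tilde G(\pi)$ is the anti-interval graph and $d(\sigma)$ is the number of descents. Their three formulas for monotone cumulants were univariate, and this restriction was removed by Celestino, Ebrahimi-Fard, Patras and Perales \cite{CEPP}. Further descriptions of classical cumulants in terms of free and Boolean ones, by valid hook configurations and binary trees, are due to Defant \cite{D22} and to Defant and Lee \cite{DL24}.

The twelfth formula is
\begin{equation}\label{eq:beta}
K_n=\sum_{\pi\in\SP(n)}\beta(\pi)H_\pi .
\end{equation}
In \cite[Section~8]{AHLV} the number $\beta(\pi)$ is written as an alternating sum, which is evaluated for reducible partitions, for partitions without nestings, for noncrossing partitions of depth at most two and for fully nested pair partitions. One may also substitute the expansion of $R_n$ in monotone cumulants into \eqref{eq:free}. This reveals the sign of $\beta(\pi)$, but leaves a sum of Tutte polynomials over coarser partitions. We know of no other results on $\beta$.

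In this article we determine $\beta$ completely, by giving monotone counterparts of both expressions in \eqref{eq:bool}. Let $\sigma\in\SG_n$ with $\sigma(1)=1$ be written as a word and cut into its runs, i.e., its maximal increasing factors. For a run $W$ other than the first, the \emph{parent} $\pa(W)$ is the nearest run to the left of $W$ which starts with a smaller letter. This turns the runs into a rooted tree. The \emph{branch} of $W$ consists of $W$ and its descendants, and $\ell(W)$ is the number of runs in it. We call $W$ \emph{enclosed} if all letters of its branch lie between the same two consecutive letters of $\pa(W)$.

\begin{thm}\label{thm:main}
The multivariate classical and monotone cumulants satisfy
\begin{equation}\label{eq:main}
K_n=\sum_{\substack{\sigma\in\SG_n\\ \sigma(1)=1}}(-1)^{d(\sigma)}\,w(\sigma)\,H_{\runs(\sigma)},
\qquad
w(\sigma)=\prod_{V\in\runs(\sigma)}\int_0^1\prod_{\substack{W\text{ enclosed}\\ \pa(W)=V}}\bigl(1-s^{\ell(W)}\bigr)\,ds .
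\end{equation}
\end{thm}

Since $0<w(\sigma)\le1$ and $d(\sigma)=\abs{\runs(\sigma)}-1$, no cancellation occurs. For example, in $\sigma=148|57|6|39|2$ the first run is the parent of $57$, $39$ and $2$, and $57$ is the parent of $6$. The enclosed runs are $57$, $6$ and $2$, so that
$w(\sigma)=\int_0^1(1-s^2)(1-s)\,ds\cdot\int_0^1(1-s)\,ds=\frac5{24}$.
For $n=4$ the six permutations give
$$
K_4=H_{1234}-\tfrac12\bigl(H_{124|3}+H_{134|2}+H_{14|23}\bigr)-H_{13|24}+\tfrac13H_{14|2|3}.
$$

Theorem~\ref{thm:main} and \eqref{eq:bool} are instances of a single identity. Let $L\colon\comp[q,s]\to\comp$ be linear with $L(1)=1$. For a block $V$ of $\pi$, let $c_\pi(V)$ count the blocks which cross $V$ and have a larger minimum, and let $h_\pi(V)$ count the blocks nested in $V$. Define cumulants $C_n^L$ by
\begin{equation}\label{eq:Lcum}
\varphi(X_1\dotsm X_n)=\sum_{\pi\in\SP(n)}\omega_L(\pi)\,C^L_\pi(X_1,\dots,X_n),
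\qquad
\omega_L(\pi)=\prod_{V\in\pi}L\bigl(q^{c_\pi(V)}s^{h_\pi(V)}\bigr).
\end{equation}
The classical, free, Boolean and monotone cumulants correspond to
\begin{equation}\label{eq:four}
L(P)=P(1,1),\qquad P(0,1),\qquad P(0,0),\qquad \int_0^1P(0,s)\,ds .
\end{equation}

\begin{thm}\label{thm:general}
Let $c(W)$ and $h(W)$ be the numbers of runs in the branch of $W$ which cross $\pa(W)$ and which are nested in $\pa(W)$, respectively. Then for every $L$
$$
K_n=\sum_{\substack{\sigma\in\SG_n\\ \sigma(1)=1}}(-1)^{d(\sigma)}
\prod_{V\in\runs(\sigma)}L\Bigl(\prod_{\pa(W)=V}\bigl(1-q^{c(W)}s^{h(W)}\bigr)\Bigr)\,C^L_{\runs(\sigma)} .
$$
In particular there is no cancellation if $L$ is given by a probability measure on $[-1,1]^2$.
\end{thm}

For the Tutte polynomial version we use ordered partitions. Given a linear order $\lambda$ on the blocks of $\pi$, let $G(\pi,\lambda)$ be the graph on the blocks in which two blocks are joined if they cross, or if one is nested in the other and precedes it in $\lambda$. Thus $(\pi,\lambda)$ is a monotone partition exactly when this graph has no edges. We write $\vartheta(G)=T_G(1,0)$ if $G$ is connected and $\vartheta(G)=0$ otherwise.

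\begin{thm}\label{thm:tutte}
For every partition $\pi$,
$$
\beta(\pi)=\frac{(-1)^{\abs\pi-1}}{\abs\pi!}\sum_\lambda\vartheta\bigl(G(\pi,\lambda)\bigr).
$$
Hence $\abs\pi!\,\abs{\beta(\pi)}$ counts the pairs formed by an order $\lambda$ and an acyclic orientation of $G(\pi,\lambda)$ whose only source is the block containing $1$.
\end{thm}

The two formulas yield the support of $\beta$ and its extreme values.

\begin{thm}\label{thm:bounds}
The coefficient $\beta(\pi)$ is nonzero if and only if $\pi$ is irreducible. For irreducible $\pi$ with $k$ blocks the following hold.
\begin{enumerate}[\rm(1)]
\item $\vartheta(G(\pi))\le(-1)^{k-1}\beta(\pi)\le\vartheta(\tilde G(\pi))$.
\item $1/M_k\le\abs{\beta(\pi)}\le(k-1)!$, where $M_k$ is the largest product of positive integers with sum $k$. Both bounds are attained for every $k$.
\item If $\pi$ is noncrossing, then $1/k\le\abs{\beta(\pi)}\le u_k$, where $\sum_{k\ge1}u_kz^k/k!=-\log J_0(2\sqrt z)$. Equality holds on the left if and only if the depth is at most $2$, and on the right if and only if the depth is $k$.
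\end{enumerate}
\end{thm}

So the two noncrossing families computed in \cite{AHLV} are exactly the extremal ones.

The Boolean coefficient $\vartheta(\tilde G(\pi))$ is a simple product, see \eqref{eq:product}. One would like a similar expression for $\beta(\pi)$, at least when $\pi$ is noncrossing. Unless all functions in $\sharpP$ are computable in polynomial time, there is none, nor any other formula that can be evaluated efficiently. Hardness refers throughout to polynomial time Turing reductions.

\begin{thm}\label{thm:hard}
\begin{enumerate}[\rm(1)]
\item The function $\pi\mapsto\abs\pi!\,\abs{\beta(\pi)}$ is $\sharpP$-complete, even on noncrossing pair partitions.
\item For $\pi\in\SP(n)$ of depth at most $D$, crossing or not, $\beta(\pi)$ can be computed in time $n^{O(D)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:twelve}
The function $\pi\mapsto\vartheta(G(\pi))$ occurring in \eqref{eq:free} is also $\sharpP$-complete. The coefficients of the ten formulas other than \eqref{eq:free} and \eqref{eq:beta} can be computed in polynomial time.
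\end{thm}

On noncrossing partitions the coefficient in \eqref{eq:free} is trivial, so there $\beta$ is the only hard one among the twelve.

Section~\ref{sec:prelim} fixes the notation. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:trees}, Theorems~\ref{thm:tutte} and~\ref{thm:bounds} in Section~\ref{sec:tutte}, and Theorems~\ref{thm:hard} and~\ref{thm:twelve} in Sections~\ref{sec:hard} and~\ref{sec:twelve}.

\section{Definitions and preliminary results}\label{sec:prelim}

We write $\SP(S)$ for the set of partitions of a finite set $S$, and $\SP(n)$ when $S=[n]=\{1,\dots,n\}$. A partition is regarded as the set of its blocks. A subset of $\pi\in\SP(n)$ is therefore again a partition, of some subset of $[n]$. Blocks are ordered by their minima: $V<W$ means $\min V<\min W$. The \emph{first block} is the one containing $1$.

\begin{defi}
Let $V,W$ be distinct blocks of $\pi\in\SP(n)$.
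\begin{enumerate}[\rm(1)]
\item $V$ and $W$ \emph{cross} if there are $i<j<k<l$ with $i,k$ in one of them and $j,l$ in the other.
\item A \emph{gap} of $V$ is an open interval between two consecutive elements of $V$. We say that $W$ is \emph{nested} in $V$ if it lies in one gap of $V$. This relation is transitive.
\item $V$ \emph{covers} $W$ if $\min V<\min W<\max V$. The number of blocks covering $W$ is $\cov(W)$, and the \emph{depth} of $\pi$ is $1+\max_W\cov(W)$.
\item The \emph{crossing graph} $G(\pi)$ joins two blocks if they cross. The \emph{anti-interval graph} $\tilde G(\pi)$ joins them if one covers the other.
\item $\pi$ is \emph{connected} if $G(\pi)$ is connected. It is \emph{irreducible} if no $[j]$ with $1\le j<n$ is a union of blocks, or equivalently, if every block except the first is covered.
\end{enumerate}
\end{defi}

If $V$ covers $W$, then either the two blocks cross or $W$ is nested in $V$, but not both. If $V<W$ and $V$ does not cover $W$, then $\max V<\min W$. For a noncrossing partition the nesting relation defines a rooted forest $\tau(\pi)$, and our depth is the usual one. The factorial of this forest is $\tau(\pi)!=\prod_{V\in\pi}(h_\pi(V)+1)$.

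An ordered partition $(\pi,\lambda)$ is \emph{monotone} if $\pi$ is noncrossing and every block comes later in $\lambda$ than the blocks in which it is nested. A noncrossing $\pi$ has $\abs\pi!/\tau(\pi)!$ such orders \cite[Section~3]{AHLV}.

Let $\varphi$ be a unital linear functional on a unital complex algebra. For multilinear functionals $(C_n)_{n\ge1}$ put $C_\pi(X_1,\dots,X_n)=\prod_{V\in\pi}C_{\abs V}(X_V)$, where $X_V$ lists the $X_i$, $i\in V$, in increasing order of $i$. Each of the four kinds of cumulants is defined by an identity $\varphi(X_1\dotsm X_n)=\sum_\pi\omega(\pi)C_\pi$. For $K_n$, $R_n$ and $B_n$ the weight $\omega$ is the indicator function of all partitions, of the noncrossing partitions and of the interval partitions. For $H_n$ it is
\begin{equation}\label{eq:omegaH}
\omega_H(\pi)=\begin{cases}1/\tau(\pi)!&\text{if $\pi$ is noncrossing,}\\ 0&\text{otherwise,}\end{cases}
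\end{equation}
see \cite{HS11b} and \cite[Section~3]{AHLV}. These are the weights $\omega_L$ for the four functionals \eqref{eq:four}, with $0^0=1$. On a free algebra the cumulants of the generators can be prescribed arbitrarily, so the coefficients in all our multivariate formulas are unique.

For a partition $\rho$ of any set put $\mu(\rho)=(-1)^{\abs\rho-1}(\abs\rho-1)!$. This is the value $\mu(\rho,\hat1)$ of the M\"obius function of the partition lattice. The next lemma is the starting point of \cite{JV13} in the free case and of \cite[Section~8]{AHLV} in the monotone case.

\begin{lem}\label{lem:moebius}
We have $K_n=\sum_{\pi\in\SP(n)}\gamma_L(\pi)C^L_\pi$, where
\begin{equation}\label{eq:gamma}
\gamma_L(\pi)=\sum_{\rho\in\SP(\pi)}\mu(\rho)\prod_{S\in\rho}\omega_L(S).
\end{equation}
Here $\rho$ runs over the partitions of the set of blocks of $\pi$. In particular $\beta(\pi)$ is given by \eqref{eq:gamma} with $\omega_L=\omega_H$.
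\end{lem}

\begin{proof}
By M\"obius inversion, $K_n=\sum_{\eta\in\SP(n)}\mu(\eta)\prod_{U\in\eta}\varphi(\prod_{i\in U}X_i)$. Expand each moment by \eqref{eq:Lcum}. The term $C^L_\pi$ arises from those $\eta$ which are coarser than $\pi$. These correspond to the elements $\rho\in\SP(\pi)$, with $\abs\rho=\abs\eta$.
\end{proof}

We use two standard facts about a simple graph $G$ with $k$ vertices and chromatic polynomial $\chi_G$. The first is
\begin{equation}\label{eq:chrom}
\sum_\rho\mu(\rho)=\chi_G'(0)=(-1)^{k-1}\vartheta(G),
\end{equation}
where $\rho$ runs over the partitions of the vertex set into independent sets, cf.\ \cite{JV13}. The second is the theorem of Greene and Zaslavsky \cite{GZ83}: $\vartheta(G)$ is the number of acyclic orientations whose only source is a prescribed vertex.

\section{Increasing trees and proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:trees}

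An \emph{increasing tree} $t$ on a finite totally ordered set $S$ is given by choosing a parent $\pa(v)<v$ for every $v\ne\min S$. We write $t_v$ for the set consisting of $v$ and its descendants. The following lemma rests on a classical decomposition of connected graphs \cite{MR68,GS96}; its formulation with increasing trees follows Wiseman \cite{W05}.

\begin{lem}\label{lem:tree}
Let $x_{uv}$, for $u<v$ in $S$, be elements of a commutative ring. Then
\begin{equation}\label{eq:tree}
\sum_{\rho\in\SP(S)}\mu(\rho)\prod_{A\in\rho}\ \prod_{\substack{u,v\in A\\u<v}}x_{uv}
=\sum_t\ \prod_{v\neq\min S}\Bigl(\prod_{u\in t_v}x_{\pa(v)u}-1\Bigr),
\end{equation}
where $t$ runs over the increasing trees on $S$.
\end{lem}

\begin{proof}
Write $x_{uv}=1+(x_{uv}-1)$ and expand. The product belonging to $\rho$ becomes the sum of $\prod_{uv\in E}(x_{uv}-1)$ over all graphs $(S,E)$ whose partition into components refines $\rho$. After summation against $\mu(\rho)$ only the connected graphs remain. Call the resulting sum $U(S)$.

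Delete $r=\min S$ from a connected graph. Each component $A$ of the rest was joined to $r$ by an arbitrary nonempty set of edges. Hence
$$
U(S)=\sum_{\rho\in\SP(S\setminus\{r\})}\ \prod_{A\in\rho}U(A)\Bigl(\prod_{u\in A}x_{ru}-1\Bigr).
$$
The right hand side of \eqref{eq:tree} obeys the same recursion, with the sets $t_v$, $\pa(v)=r$, as the parts $A$. Both sides equal $1$ when $\abs S=1$.
\end{proof}

\begin{defi}
A \emph{covering tree} of $\pi$ is an increasing tree on the blocks of $\pi$ in which every block except the first is covered by its parent. For such a tree, $c(W)$ and $h(W)$ denote the numbers of blocks in $t_W$ which cross $\pa(W)$ and which are nested in $\pa(W)$.
\end{defi}

\begin{prop}\label{prop:covering}
For every partition $\pi$,
$$
\gamma_L(\pi)=(-1)^{\abs\pi-1}\sum_t\ \prod_{V\in\pi}L\Bigl(\prod_{\pa(W)=V}\bigl(1-q^{c(W)}s^{h(W)}\bigr)\Bigr),
$$
where $t$ runs over the covering trees of $\pi$.
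\end{prop}

\begin{proof}
Take a separate pair of variables $q_V,s_V$ for each block $V$. On the polynomial ring in all these variables define a linear functional $\Lambda$ by $\Lambda(\prod_VP_V(q_V,s_V))=\prod_VL(P_V)$. For $V<W$ put
$$
x_{VW}=\begin{cases}q_V&\text{if $V$ and $W$ cross,}\\ s_V&\text{if $W$ is nested in $V$,}\\ 1&\text{if }\max V<\min W.\end{cases}
$$
For $\rho\in\SP(\pi)$ we have
$$
\prod_{S\in\rho}\ \prod_{\substack{V,W\in S\\V<W}}x_{VW}=\prod_{S\in\rho}\prod_{V\in S}q_V^{c_S(V)}s_V^{h_S(V)},
$$
and $\Lambda$ maps this monomial to $\prod_{S\in\rho}\omega_L(S)$. So $\Lambda$ maps the left hand side of \eqref{eq:tree} to $\gamma_L(\pi)$.

On the right hand side, suppose that $V=\pa(W)$ does not cover $W$. Then $\max V<\min W\le\min U$ for all $U\in t_W$, and the factor belonging to $W$ vanishes. Thus only covering trees contribute. For these the factor is $q_V^{c(W)}s_V^{h(W)}-1$. Group the $\abs\pi-1$ factors by their parents and apply $\Lambda$.
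\end{proof}

\begin{lem}\label{lem:bijection}
The parent map of the introduction is a bijection from the permutations $\sigma\in\SG_n$ with $\sigma(1)=1$ and $\runs(\sigma)=\pi$ to the covering trees of $\pi$.
\end{lem}

\begin{proof}
Consider all arrangements $(V_1,\dots,V_k)$ of the blocks in which $V_1$ is the first block. For $j\ge2$ let $\pa(V_j)=V_i$, where $i<j$ is the largest index with $V_i<V_j$. This is the standard bijection from arrangements to increasing trees \cite[Section~1.5]{St12}. Its inverse lists a tree in preorder, visiting the children of each vertex in decreasing order.

Write each block increasingly and concatenate. The resulting permutation has the runs $V_1,\dots,V_k$ if and only if
\begin{equation}\label{eq:descent}
\max V_{j-1}>\min V_j\qquad(2\le j\le k).
\end{equation}
We must show that \eqref{eq:descent} holds exactly when the tree is a covering tree.

Assume \eqref{eq:descent} and let $\pa(V_j)=V_i$. Either $i+1=j$ or $V_{i+1}>V_j$. In both cases $\max V_i>\min V_{i+1}\ge\min V_j$, so $V_i$ covers $V_j$. Conversely, take a covering tree and $j\ge2$. If $V_{j-1}>V_j$, then $\max V_{j-1}>\min V_j$ trivially. Otherwise $V_{j-1}$ is the parent of $V_j$ and therefore covers it.
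\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Lemma~\ref{lem:moebius}, Proposition~\ref{prop:covering} and Lemma~\ref{lem:bijection}, and note that $d(\sigma)=\abs{\runs(\sigma)}-1$. The last assertion holds because $1-q^cs^h\ge0$ on $[-1,1]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L(P)=\int_0^1P(0,s)\,ds$. At $q=0$ the factor belonging to $W$ equals $1$ unless $c(W)=0$. It therefore suffices to show that $c(W)=0$ if and only if $W$ is enclosed, because $h(W)=\ell(W)$ for enclosed $W$.

An enclosed run clearly has $c(W)=0$. Conversely let $c(W)=0$ and $V=\pa(W)$. Since $V$ covers $W$ and does not cross it, $W$ lies in a gap $(a,b)$ of $V$. Suppose that $U\in t_W$ lies in this gap and that $U'$ is a child of $U$. Then $a<\min U<\min U'<\max U<b$. As $U'$ does not cross $V$, it also lies in $(a,b)$. By induction the whole branch does.
\end{proof}

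\begin{rem}\label{rem:special}
In a covering tree $c(W)+h(W)\ge1$, so for $L(P)=P(0,0)$ every weight is $1$ and we recover the second formula in \eqref{eq:bool}. The parents in a covering tree can be chosen independently, whence
\begin{equation}\label{eq:product}
\vartheta(\tilde G(\pi))=\#\{\text{covering trees of }\pi\}=\prod_{W\in\pi,\ 1\notin W}\cov(W).
\end{equation}
This also follows from the usual factorization of the chromatic polynomial of an interval graph. For $L(P)=P(0,1)$ we obtain
$$
K_n=\sum_\sigma(-1)^{d(\sigma)}R_{\runs(\sigma)},
$$
summed over the permutations with $\sigma(1)=1$ that have no enclosed run.
\end{rem}

In terms of a single partition, Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:betatree}
\beta(\pi)=(-1)^{\abs\pi-1}\sum_tw(t),
\end{equation}
where $t$ runs over the covering trees of $\pi$ and $w(t)$ is the weight in \eqref{eq:main}.

\begin{exa}
Let $\pi$ be irreducible and noncrossing of depth at most $3$. Let $W_1,\dots,W_r$ be the blocks covered only by the first block, and let $a_j-1$ blocks be nested in $W_j$. A covering tree attaches some number $i$ of the latter to $W_j$ and the others to the root. Therefore
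$$
\abs{\beta(\pi)}=\int_0^1\prod_{j=1}^r\sum_{i=0}^{a_j-1}\binom{a_j-1}{i}\frac{(1-s^{i+1})(1-s)^{a_j-1-i}}{i+1}\,ds
=\int_0^1\prod_{j=1}^r\frac{(2-s)^{a_j}-1}{a_j}\,ds .
$$
For $a_1=\dots=a_r=1$ this is the value $1/\abs\pi$ found in \cite{AHLV}.
\end{exa}

\section{Tutte polynomials and proof of Theorems~\ref{thm:tutte} and~\ref{thm:bounds}}\label{sec:tutte}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
Choose $\lambda$ uniformly at random. A set $S\subseteq\pi$ is independent in $G(\pi,\lambda)$ if and only if $(S,\lambda|_S)$ is a monotone partition. This event has probability $\omega_H(S)$. The restrictions of $\lambda$ to disjoint sets are stochastically independent. Hence $\prod_{S\in\rho}\omega_H(S)$ is the probability that all parts of $\rho$ are independent sets. Now \eqref{eq:gamma} and \eqref{eq:chrom} give
$$
\beta(\pi)=(-1)^{\abs\pi-1}\,\mathbb{E}\,\vartheta(G(\pi,\lambda)).
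$$
The second assertion follows from the theorem of Greene and Zaslavsky.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
A partition has a covering tree if and only if it is irreducible. Since all weights in \eqref{eq:betatree} are positive, this gives the support of $\beta$.

(1) Apply Lemma~\ref{lem:tree} with $x_{uv}=0$ on the edges of a graph $G$ and $x_{uv}=1$ elsewhere. By \eqref{eq:chrom}, $\vartheta(G)$ counts the increasing trees in which $\pa(v)$ is adjacent to some element of $t_v$ for every $v$ other than the root, as in \cite{W05}. So $\vartheta$ does not decrease when edges are added. Now use $G(\pi)\subseteq G(\pi,\lambda)\subseteq\tilde G(\pi)$ and Theorem~\ref{thm:tutte}.

(2) The $j$th block is covered by at most $j-1$ blocks, so the upper bound follows from (1) and \eqref{eq:product}. It is attained when all blocks cross each other.

For the lower bound let $O_1<\dots<O_r$ be the blocks that are not nested in any other block; $O_1$ is the first block. Every other block is nested in some $O_i$, and we assign it to one such $O_i$. This splits $\pi$ into groups of sizes $k_1,\dots,k_r$, the $i$th group containing $O_i$.

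For $i\ge2$ the block $O_i$ is covered by some block, and hence by some $O_j$ with $j<i$. As it is not nested in $O_j$, it crosses $O_j$. Thus the $O_i$ span a connected subgraph of $G(\pi)$. With probability $1/(k_1\dotsm k_r)$ each $O_i$ is the last element of its group in $\lambda$. It is then adjacent in $G(\pi,\lambda)$ to the rest of its group, so this graph is connected and $\vartheta(G(\pi,\lambda))\ge1$. Hence $\abs{\beta(\pi)}\ge1/(k_1\dotsm k_r)\ge1/M_k$.

To see that the bound is attained, choose $k_i$ with sum $k$ and product $M_k$. Take pairs $O_1,\dots,O_r$ such that $O_i$ crosses $O_{i+1}$ and the convex hulls of nonconsecutive pairs are disjoint. Insert $k_i-1$ singletons covered by $O_i$ alone. Then $\tilde G(\pi)$ is a tree. So $\vartheta(G(\pi,\lambda))$ equals $1$ on the above event and $0$ outside it.

(3) If $\pi$ is noncrossing, then in a covering tree every block except the first is enclosed. So $w(t)$ depends only on $t$ as an increasing tree on $k$ ordered vertices. The tree in which the first block is the parent of all others is a covering tree, and its weight is $\int_0^1(1-s)^{k-1}ds=1/k$. It is the only covering tree if and only if the depth is at most $2$. At the other extreme, all increasing trees are covering trees if and only if the depth is $k$. In that case $\omega_H(S)=1/\abs S!$ for all $S\subseteq\pi$. By \eqref{eq:gamma}, $\beta(\pi)$ is then the coefficient of $z^k/k!$ in $\log\sum_{j\ge0}z^j/j!^2$, as observed in \cite[Section~8]{AHLV}. Thus $\abs{\beta(\pi)}=u_k$.
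\end{proof}

\section{Congruences and proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We will recover the number of perfect matchings of a bipartite graph from values of $\beta$. The idea is to look at the highest power of a prime $p$ that can occur in the denominator of \eqref{eq:gamma}. The corresponding terms count, modulo $p$, the solutions of a bin packing problem.

Every rooted tree $t$ is the nesting tree of a noncrossing pair partition: walk around $t$ and pair the arrival at each vertex with the final departure from it. We write $\beta(t)$ for the coefficient of this partition. For a set $S$ of vertices of a rooted forest, \eqref{eq:omegaH} becomes
$$
\omega_H(S)=\prod_{v\in S}\frac1{\abs{S\cap t_v}} .
$$
To a rooted forest $F$ we associate the polynomial
$$
Z_F(x_1,\dots,x_m)=\sum_{f\colon F\to[m]}\ \prod_{i=1}^m\omega_H\bigl(f^{-1}(i)\bigr)\,x_i^{\abs{f^{-1}(i)}} ,
$$
which is multiplicative over the trees of $F$. Fix a prime $p>m$. Congruences are taken in the ring $\Zp$ of rationals with denominator prime to $p$. We write $\langle Z\rangle$ for the coefficient of $(x_1\dotsm x_m)^{p-1}$ in $Z$.

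\begin{lem}\label{lem:pole}
Let $F$ be a forest with $m(p-1)$ vertices, all of whose trees have fewer than $p$ vertices. Let $t$ consist of a path on $m$ vertices, rooted at one end, with the roots of $F$ attached as children of the other end. Then $p^m\beta(t)\in\Zp$ and
$$
p^m\beta(t)\equiv(-1)^{m-1}(m-1)!\,\langle Z_F\rangle\pmod p .
$$
\end{lem}

\begin{proof}
Consider a term $\rho$ of \eqref{eq:gamma} and a part $S\in\rho$. The vertices of $F$ contribute denominators smaller than $p$ to $\omega_H(S)$. If $S$ contains $l$ vertices of $F$ and $j$ vertices of the path, the latter contribute the denominators $l+1,\dots,l+j$. We have $j\le m<p$ and $l+j\le mp<p^2$. So at most one of these numbers is divisible by $p$, and none by $p^2$.

At most $m$ parts meet the path. Hence $p^m\prod_S\omega_H(S)$ lies in $\Zp$, and it vanishes modulo $p$ unless $m$ different parts have a denominator divisible by $p$. In that case each of these parts contains exactly one vertex of the path, and its size is a multiple of $p$. Since $t$ has $mp$ vertices, there are no further parts and all sizes equal $p$. Numbering the parts by their path vertices, we identify such partitions $\rho$ with the maps $f\colon F\to[m]$ whose fibres have size $p-1$. The contribution of $f$ to $p^m\beta(t)$ is $(-1)^{m-1}(m-1)!\prod_i\omega_H(f^{-1}(i))$.
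\end{proof}

Given $a_1,\dots,a_r\in[p-1]$, a \emph{packing} is a map $g\colon[r]\to[m]$ such that every bin $i\in[m]$ has nonnegative \emph{slack} $\delta_i(g)=p-1-\sum_{g(j)=i}a_j$. A \emph{star} is a rooted tree in which all other vertices are children of the root.

\begin{lem}\label{lem:stars}
Assume $a_1+\dots+a_r=(m-1)(p-1)$. Let $F$ consist of stars with $a_1,\dots,a_r$ vertices and of $p-1$ isolated vertices. Then
$$
\langle Z_F\rangle\equiv\prod_{j=1}^r\frac{(-1)^{a_j-1}}{a_j}\sum_{g\text{ packing}}\frac{(p-1)!}{\delta_1(g)!\dotsm\delta_m(g)!}\pmod p .
$$
\end{lem}

\begin{proof}
Put $e=x_1+\dots+x_m$. For a star with $a<p$ vertices we sum over the value $i$ of $f$ at the root and the number $l$ of leaves sharing this value. Its polynomial is
$$
\sum_{i=1}^m\sum_{l=0}^{a-1}\binom{a-1}{l}\frac{x_i^{l+1}}{l+1}(e-x_i)^{a-1-l}
=\frac1a\sum_{i=1}^m\bigl(e^a-(e-x_i)^a\bigr),
$$
which is congruent to $\frac{(-1)^{a-1}}a\sum_ix_i^a$ modulo $e$. The isolated vertices contribute $e^{p-1}$. Therefore
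$$
Z_F=e^{p-1}\prod_{j=1}^r\Bigl(\frac{(-1)^{a_j-1}}{a_j}\sum_{i=1}^mx_i^{a_j}\Bigr)+e^pQ,\qquad Q\in\Zp[x_1,\dots,x_m].
$$
Since $e^p\equiv\sum_ix_i^p\pmod p$, we have $\langle e^pQ\rangle\equiv0$. Expanding the first term gives the claim.
\end{proof}

Let $\Gamma$ be a simple bipartite graph with vertex classes $\{y_1,\dots,y_N\}$ and $\{y'_1,\dots,y'_N\}$, with $M$ edges and no isolated vertices. Let $\perm(\Gamma)$ be its number of perfect matchings, and put $\Delta=\prod_y(\deg y-1)!$, the product being over all $2N$ vertices. By Valiant's theorem \cite{V79}, computing $\perm(\Gamma)$ is $\sharpP$-hard. The next construction adapts the encoding used for \textsc{4-Partition} in \cite{GJ79}.

\begin{lem}\label{lem:packing}
Let $m=M+8$ and let $p>16(N+1)^3$ be prime. One can construct, in time polynomial in $p$, numbers $a_j\in[p-1]$ with sum $(m-1)(p-1)$ and positive integers $\delta_1,\dots,\delta_8$ with the following property. There are exactly $m!\,\Delta\,\perm(\Gamma)$ packings, and the nonzero slacks of each are $\delta_1,\dots,\delta_8$ in some order.
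\end{lem}

\begin{proof}
Put $z=N+1$, $c=p-1$ and $b=\lceil c/8\rceil$. Then $c\ge16z^3\ge128$ and $b\ge2z^3$, and also $m\le N^2+8<p$. Write $c=\delta_1+\dots+\delta_8$ with $\delta_l\in\{\lfloor c/8\rfloor,b\}$. The numbers $a_j$ are the sizes of the following items.
\begin{enumerate}[(a)]
\item For each $i$ there are $\deg y_i$ \emph{left items} of size $b+(iz+\varepsilon)$. One of them is \emph{active} and has $\varepsilon=1$. The others have $\varepsilon=0$.
\item For each $j$ there are $\deg y_j'$ \emph{right items} of size $2b+(jz^2+\varepsilon')$. One of them is \emph{active} and has $\varepsilon'=0$. The others have $\varepsilon'=1$.
\item For each edge $y_iy_j'$ there is an \emph{edge item} of size $c-3b-(iz+jz^2+1)$.
\item There are eight \emph{blockers} of sizes $c-\delta_1,\dots,c-\delta_8$.
\end{enumerate}
All quantities in parentheses lie strictly between $0$ and $z^3$. There are $M$ items of each of the first three kinds, and the $\varepsilon$ and $\varepsilon'$ add up to $N+(M-N)=M$. So these items have total size $Mc$. With the blockers the total is $(M+7)c=(m-1)c$.

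Consider a packing. The blockers are larger than $c/2$, and so are the edge items, because $c-3b-z^3\ge9c/16-3>c/2$. Hence each of the $m$ bins contains exactly one of these $m$ items. Left and right items are larger than $b$ and do not fit beside a blocker. The bins of the blockers thus have slacks $\delta_1,\dots,\delta_8$. These add up to the total slack $c$, so the other $M$ bins are full.

Beside an edge item the room is less than $3b+z^3<4b$. This admits at most one right item, so each of the $M$ bins gets exactly one. The remaining room is less than $b+z^3<2b$, so each bin likewise gets exactly one left item. A bin containing the edge item of $y_iy_j'$, a left item of $y_{i'}$ and a right item of $y'_{j'}$ is full if and only if
$$
(\varepsilon+\varepsilon'-1)+(i'-i)z+(j'-j)z^2=0 .
$$
The three coefficients have absolute value less than $z$, so all of them must vanish. This means that the two items belong to the endpoints of the edge, and that either both or neither are active.

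The edges which receive active items therefore form a perfect matching. Conversely, given a perfect matching, the edge items and blockers can be placed in $m!$ ways and the inactive items in $\Delta$ ways, and each choice is a packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(1) The function belongs to $\sharpP$ by Theorem~\ref{thm:tutte}. Given $\Gamma$ and a prime $p>16(N+1)^3$, take the numbers $a_j$ of Lemma~\ref{lem:packing}, the forest of Lemma~\ref{lem:stars} and the tree $t$ of Lemma~\ref{lem:pole}. This tree has $mp$ vertices, and the three lemmas give
$$
p^m\beta(t)\equiv(-1)^{m-1}(m-1)!\,m!\,\Delta\,\frac{(p-1)!}{\delta_1!\dotsm\delta_8!}\prod_j\frac{(-1)^{a_j-1}}{a_j}\cdot\perm(\Gamma)\pmod p .
$$
The factor in front of $\perm(\Gamma)$ is an explicit unit of $\Zp$. Since the sign of $\beta(t)$ is known, $\abs t!\,\abs{\beta(t)}$ determines $\perm(\Gamma)$ modulo $p$. Do this for the first $N$ primes above $16(N+1)^3$. By Chebyshev's estimate they are bounded by a polynomial in $N$, and their product exceeds $N!\ge\perm(\Gamma)$. The Chinese remainder theorem now yields $\perm(\Gamma)$.

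(2) Let $k=\abs\pi$. We may assume $D\le k$. For a positive integer $y$ put
$$
P_\pi(y)=\sum_{f\colon\pi\to[y]}\prod_{i=1}^y\omega_H(f^{-1}(i))
=\sum_{\rho\in\SP(\pi)}y(y-1)\dotsm(y-\abs\rho+1)\prod_{S\in\rho}\omega_H(S).
$$
This is a polynomial in $y$ with $P_\pi'(0)=\beta(\pi)$. We compute it by colouring the blocks in increasing order.

When the block $W$ is reached, an earlier block can cross or contain $W$ or a later block only if it covers $W$. We therefore record only the blocks covering $W$: their partition into colour classes and, for each such block $V$, the number $h_V$ of blocks coloured so far which are nested in $V$ and share its colour. There are at most $D^Dk^D$ possible records.

The block $W$ may join a recorded class if it crosses none of its members, and then the counters of that class increase by one. It may also take a colour not in the record, which contributes the factor $y-j$ if there are $j$ recorded classes. Then $W$ enters the record with $h_W=0$. Each block $V$ which does not cover the next block leaves the record and contributes the factor $1/(h_V+1)$; after the last step all blocks leave. For each record we store the total weight, a polynomial in $y$ of degree at most $k$ with rational coefficients of polynomial length. The running time is $n^{O(D)}$.
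\end{proof}

\section{The other coefficients and proof of Theorem~\ref{thm:twelve}}\label{sec:twelve}

We keep the notation $\Gamma,N,M,\Delta$. The hardness proof combines the encoding of permutations by colourings of circular arcs, due to Garey, Johnson, Miller and Papadimitriou \cite{GJMP80}, with Linial's interpolation argument \cite{Li86}.

\begin{lem}\label{lem:arcs}
There is an explicit family of $3M$ arcs of a cycle with $2N+2$ points whose intersection graph $G$ satisfies $\chi_G(M)=M!\,\Delta\,\perm(\Gamma)$.
\end{lem}

\begin{proof}
Number the points $0,\dots,2N+1$. To the edge $y_iy_j'$ we assign a first arc $[0,i-1]$, a second arc $[i,N+j-1]$ and a third arc $[N+j,2N]$. Mark one first arc at each $y_i$ and one third arc at each $y_j'$. Add the point $2N+1$ to the marked first arcs and to the unmarked third arcs. Every point now lies in exactly $M$ arcs, and a colouring with $M$ colours is proper if and only if every colour occurs at every point.

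The first arcs can be coloured in $M!$ ways. Let $Q$ be the set of colours of the $N$ marked ones. The conditions at the points $1,\dots,N$ say that at each $y_i$ the second arcs use the same set of colours as the first arcs. Exactly one of these colours lies in $Q$. The conditions at $N+1,\dots,2N$ say that at each $y_j'$ the third arcs use the same set of colours as the second arcs. The condition at $2N+1$ then says that the marked third arcs carry exactly the colours in $Q$. Hence the edges whose second arc has a colour in $Q$ form a perfect matching. For a given matching, the colours outside $Q$ can be distributed on the second and third arcs in $\Delta$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
The function $\vartheta(G(\pi))$ counts acyclic orientations with a prescribed unique source, so it belongs to $\sharpP$. Add $r\ge1$ copies of the whole cycle to the arcs of Lemma~\ref{lem:arcs}, and let $G_r$ be the intersection graph. Then $\chi_{G_r}(y)=y(y-1)\dotsm(y-r+1)\chi_G(y-r)$, and \eqref{eq:chrom} gives
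$$
\vartheta(G_r)=(-1)^{3M}(r-1)!\,\chi_G(-r).
$$
The values for $r=1,\dots,3M+1$ determine $\chi_G$ by interpolation, and hence $\perm(\Gamma)$.

It remains to see that $G_r$ is a crossing graph. Go through the points $0,\dots,2N+1$, and for each point write down the list of the arcs containing it twice in succession. In the resulting word, let the positions of each arc form a block. Two arcs $I,J$ with a common point produce a subword $IJIJ$ or $JIJI$, so their blocks cross. Disjoint arcs occupy disjoint cyclic intervals of the word, so their blocks do not cross.

We turn to the other ten formulas. The coefficients of $B_n$ in terms of $R$ and $K$, and of $R_n$ in terms of $K$ and $B$, are $0$ or $\pm1$ according to whether $\pi$ is irreducible, connected or noncrossing and to the parity of $\abs\pi$ \cite{L02,BN08}. Those of $B_n$ and $R_n$ in terms of $H$ are $\pm1/\tau(\pi)!$ on irreducible noncrossing partitions and $0$ elsewhere \cite[Theorem~1.1]{AHLV}. Those of $K_n$ in terms of $B$ are given by \eqref{eq:bool} and \eqref{eq:product}.

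Finally, the coefficients of $H_n$ in terms of $R$, $B$ and $K$ are $0$ or $\pm\alpha_t$, where $t$ is the nesting tree of $\pi$ or of its noncrossing closure; see \cite[Theorem~1.2]{AHLV}, and \cite{CEPP} for the multivariate case. Here $\alpha_t$ is the linear coefficient of the polynomial $A_t(y)$, of degree at most $\abs t$, which counts the nondecreasing labellings of $t$ by $[y]$. If $t_1,\dots,t_r$ are the subtrees at the children of the root, then $A_t(y)=\sum_{j=1}^y\prod_iA_{t_i}(j)$. This recursion gives $A_t(0),\dots,A_t(\abs t)$ in polynomial time, and $\alpha_t$ follows by interpolation.
\end{proof}

\end{document}
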